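\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\RP}{\mathbb{RP}}\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\fQ}{\mathbb{Q}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\SO}{\mathsf{SO}}\newcommand{\SU}{\mathsf{SU}}
\newcommand{\gU}{\mathsf{U}}\newcommand{\gG}{\mathsf{G}}
\newcommand{\gN}{\mathsf{N}}\newcommand{\gC}{\mathsf{C}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\hB}{\hat{B}}\newcommand{\hM}{\hat{M}}
\newcommand{\Sq}{\mathrm{Sq}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Riemannian foliations of spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
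\subjclass{53C12, 57R30}

\begin{abstract}
We give a short proof of the theorem of Lytchak and Wilking on Riemannian
foliations of topological spheres. One relation between Steenrod squares
excludes generic leaves of the homotopy type of $\RP^7$ at the outset.
Isotropy of odd order in the leaf space is then excluded without studying
the normal bundle of the singular set.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a short proof of the following theorem of Lytchak
and Wilking (\cite{LW}).

\begin{thm}\label{thm: main}
Let $(M,g)$ be a Riemannian manifold homeomorphic to $\Sph^n$, and let
$\mathcal F$ be a Riemannian foliation of $M$ of leaf dimension $k$, where
$0<k<n$. Then we are in one of three situations.
\begin{enumerate}
\item[a)] $k=1$, and the leaves are the orbits of a flow which is isometric
for a suitable Riemannian metric on $M$.
\item[b)] $k=3$, $n\equiv 3 \bmod 4$, and a generic leaf is diffeomorphic to
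$\Sph^3$ or to $\RP^3$.
\item[c)] $k=7$, $n=15$, and the leaves are the fibers of a Riemannian
submersion from $(M,g)$ onto a manifold homeomorphic to $\Sph^8$. Each leaf
is homeomorphic to $\Sph^7$.
\end{enumerate}
Each of these possibilities is realized.
\end{thm}

Older results of Ghys (\cite{Ghys}), Haefliger (\cite{Haefliger}), Spanier
and Whitehead (\cite{SW}) and Browder (\cite{Browder}) reduce the theorem to
the case that all leaves are closed and the generic leaf has the homotopy
type of $\Sph^7$ or $\RP^7$. The problem solved in \cite{LW} is to show that
the orbifold $B=M/\mathcal F$ is then an $8$-dimensional manifold. Both types
of leaves are carried through the proof given there. Its hardest part
concerns isotropy of odd prime order. That part splits into three cases, of
which the longest is that of a $4$-dimensional singular set with
non-orientable normal bundle.

A shorter route for this part was proposed by Lange and Radeschi
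(\cite{LR}), in their work on highly connected orbifolds. It applies to
spherical leaves. They use the Euler class of the normal bundle of a singular
stratum to reduce to isolated singularities, and then appeal to the
classification, due to Zassenhaus and Sjerve, of the homology spheres covered
by spheres. In the version cited, the Euler class is taken with untwisted
coefficients, which presupposes that the normal bundle is orientable
(cf.\ Remark~\ref{rem: example}). We use no result of \cite{LW} or \cite{LR}.

Our proof rests on two observations. The first is that the first Postnikov
invariant of $\RP^7$ cannot be delooped. This removes projective leaves before
any singular point is considered. The second concerns a component of the fixed
point set of a group $\Z_p$ in the frame bundle of $B$. Its equivariant
cohomology with respect to the centralizer of $\Z_p$ contains a class of
degree $2$ which is not a zero divisor. Multiplication by this class moves
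every question into high degrees, where the answer can be read off from $B$.
In this way we need no division into cases by the dimension or the normal
bundle of the singular set, and no spectral sequence beyond the Gysin
sequence. Neither the structure theory of groups with periodic cohomology nor
the classification just mentioned is used.

Several ideas are taken from \cite{LW}: the general framework, the reduction to
$n=15$, the treatment of involutions by Stiefel--Whitney classes, and the
comparison of the eigenvalues of a deck transformation modulo $p$ and in
characteristic $0$. The statement about zero divisors is a case of a theorem
of Duflot (\cite{Duflot}), and we prove it by the method of Broto and Henn
(\cite{BH}).

The Hopf fibrations realize all cases of the theorem, apart from the leaf
$\RP^3$. For this leaf one takes, as in \cite{LW}, one of the smooth almost
free actions of $\SO(3)$ on a sphere found by Oliver (\cite{Oliver}), with an
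invariant metric. The orbits are not simply connected, so by b) the generic
one is $\RP^3$. We recall that Theorem~\ref{thm: main}, together with
\cite{GG} and \cite{Wilking}, yields the metric classification of Riemannian
foliations of round spheres.

In Section~\ref{sec: top} we state the older results, exclude $\RP^7$ and
prove $n=15$. Section~\ref{sec: small} deals with isotropy of order $2$ and
$3$, and Section~\ref{sec: large} with all other primes. The proof is
completed in Section~\ref{sec: final}.

\section{Topology of the leaf space}\label{sec: top}

\subsection{Known facts}
Ghys proved the following for a foliation as in Theorem~\ref{thm: main}
(\cite{Ghys}). If $k=1$, then a) holds. If $k\ge 2$, then all leaves are
closed and the generic leaf $L$ is a rational homology sphere. So let
$k\ge2$. Then $B=M/\mathcal F$ is a compact Riemannian orbifold.

Put $\gG=\SO(n-k)$. Let $Q$ be the principal $\gG$-bundle of oriented
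orthonormal frames normal to $\mathcal F$, and let $P$ be the oriented
orthonormal frame bundle of $B$. The latter is a closed manifold, on which
$\gG$ acts with quotient $B$ and with finite isotropy groups $\Gamma_x$,
$x\in P$. The connection form and the canonical form give an equivariant
trivialization
\begin{equation}\label{eq: TP}
TP\cong P\times(\mathfrak g\oplus\R^{n-k}).
\end{equation}
In particular, the slice representation of $\Gamma_x\subset\gG$ is the
standard one on $\R^{n-k}$. The natural map $Q\to P$ is a $\gG$-equivariant
fiber bundle with fiber $L$ (\cite{Haefliger}, \cite{Molino}). Since $\gG$
acts freely on $Q$, the group $\Gamma_x$ acts freely on the fiber
$Q_x\cong L$.

Fix a contractible free $\gG$-complex $E$. For a closed subgroup
$\gH\subset \gG$ and an $\gH$-space $X$ we write $X_{\gH}=(X\times E)/\gH$
and $B\gH=E/\gH$. We obtain Haefliger's fiber bundle
\[
L\longrightarrow \hM:=Q_{\gG}\stackrel{f}{\longrightarrow}\hB:=P_{\gG},
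\qquad \hM\simeq M\simeq\Sph^n .
\]
The base $\hB$ is simply connected. As the isotropy groups are finite, it has
the same rational cohomology as $B$.

Since $k<n$, the inclusion $L\to\hM$ is null-homotopic. A fiber with this
property is an $H$-space (\cite{SW}). By a theorem of Browder
(\cite{Browder}), a closed connected manifold which is an $H$-space and a
rational homology sphere has the homotopy type of $\Sph^1$, $\Sph^3$, $\RP^3$,
$\Sph^7$ or $\RP^7$. Hence $k\in\{3,7\}$.

\subsection{The Gysin sequence}
Over any field for which $L$ is a homology sphere, $f$ has an Euler class
$a\in H^{k+1}(\hB)$ and an exact sequence
\begin{equation}\label{eq: gysin}
H^{j-1}(\hM)\longrightarrow H^{j-k-1}(\hB)
\stackrel{\cup a}{\longrightarrow}H^{j}(\hB)\longrightarrow H^j(\hM).
\end{equation}
Over $\fQ$ there is a largest $l\ge 0$ with $a^l\neq0$. For $j=(l+1)(k+1)$ we
get $H^{j-1}(\hM,\fQ)\ne0$. Thus $k+1$ divides $n+1$.

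If $k=3$, this proves b), because by Perelman's geometrization theorem a
closed $3$-manifold of the homotopy type of $\Sph^3$ or $\RP^3$ is
diffeomorphic to it. From now on $k=7$. Then $n$ is odd and $n\ge15$.

\subsection{The generic leaf is a sphere}

\begin{lem}\label{lem: RP7}
$L$ is homotopy equivalent to $\Sph^7$.
\end{lem}

\begin{proof}
Otherwise $L\simeq\RP^7$. The connecting map $\Omega\hB\to L$ is an
isomorphism on $\pi_j$ for $j\le7$. So the only non-trivial homotopy groups of
$\hB$ up to degree $8$ are $\pi_2=\Z_2$ and $\pi_8=\Z$, and the eighth
Postnikov stage of $\hB$ is the homotopy fiber of a map
$\kappa\colon K(\Z_2,2)\to K(\Z,9)$. Therefore the seventh Postnikov stage
$L'$ of $L$ is the homotopy fiber of
$\Omega\kappa\colon\RP^\infty\to K(\Z,8)$.

By Serre's theorem (\cite{Serre}), $H^*(K(\Z_2,2),\fF_2)$ is a polynomial
ring on $u_2$, $u_3=\Sq^1u_2$, $u_5=\Sq^2u_3$, $u_9=\Sq^4u_5$ and generators of
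higher degree. The ideal $I=(u_2,u_3)$ is invariant under $\Sq^1$, and in
degree $9$ it consists exactly of the decomposable elements. On the other hand,
\[
\Sq^1u_9=\Sq^5u_5=u_5^2\notin I .
\]
The reduction of the integral class $\kappa$ modulo $2$ is annihilated by
$\Sq^1$. Hence it does not involve $u_9$ and is decomposable.

Looping annihilates decomposable classes, and reduction modulo $2$ is
injective on $H^8(\RP^\infty,\Z)=\Z_2$. Thus $\Omega\kappa=0$ and
$L'\simeq\RP^\infty\times K(\Z,7)$. In particular $H^8(L',\fF_2)\ne0$. This is
absurd, since $L'$ arises from the $7$-manifold $L$ by attaching cells of
dimension at least $9$.
\end{proof}

We may now use \eqref{eq: gysin} over $\fF_p$, for any prime $p$. For even
$j>0$ its last term vanishes, and induction on $j$ gives:

\begin{lem}\label{lem: even}
Let $j$ be even. If $8$ divides $j$, then $H^j(\hB,\fF_p)$ is spanned by
$a^{j/8}$. Otherwise $H^j(\hB,\fF_p)=0$.
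\end{lem}

\subsection{The dimension is $15$}

\begin{lem}\label{lem: 15}
We have $a^2=0$ in $H^{16}(\hB,\fF_3)$, and $n=15$.
\end{lem}

\begin{proof}
We use coefficients in $\fF_3$. Let $T$ be the mapping cone of $f$ and
$\theta\in H^8(T)$ the Thom class. The Thom isomorphism
$H^j(\hB)\cong\tilde H^{j+8}(T)$ sends $a^2$ to $\theta^3$, and it shows that
$H^{20}(T)\cong H^{12}(\hB)=0$. So the Steenrod power $\cP^3\theta$ vanishes.
The Adem relation $\cP^1\cP^3=\cP^4$ gives $\theta^3=\cP^4\theta=0$, that is,
$a^2=0$. If $n>15$, then by \eqref{eq: gysin} multiplication by $a$ is
injective on $H^0(\hB)$ and on $H^8(\hB)$, a contradiction.
\end{proof}

Thus $\dim B=8$ and $\gG=\SO(8)$. It remains to see that all the groups
$\Gamma_x$ are trivial.

\section{Isotropy groups are cyclic of order prime to $6$}\label{sec: small}

For a subgroup $\Gamma\subset\Gamma_x$ we restrict classes and bundles from
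$\hB$ to $B\Gamma$ along the map $[e]\mapsto[x,e]$. Recall that
$H^*(B\Z_2,\fF_2)=\fF_2[w]$ and that
$H^*(B\Z_p,\fF_p)=\Lambda(s)\otimes\fF_p[y]$ for odd $p$, where $w$ and $s$
have degree $1$ and $y$ has degree $2$.

\begin{lem}\label{lem: restrict}
For any subgroup $\Gamma\subset\Gamma_x$, the restriction of $a$ spans
$H^8(B\Gamma,\fF_p)$. In particular, $\Gamma_x$ contains neither
$\Z_p\times\Z_p$ nor $\Z_3$.
\end{lem}

\begin{proof}
The restriction of $f$ to $B\Gamma$ has total space $(Q_x)_\Gamma$, which is
homotopy equivalent to the $7$-manifold $Q_x/\Gamma$. Its Gysin sequence gives
the first claim. For $\Gamma=\Z_p\times\Z_p$ the space $H^8(B\Gamma,\fF_p)$
has dimension $9$. For $\Gamma=\Z_3$ a generator of $H^8(B\Gamma,\fF_3)$ has
non-zero square, in conflict with Lemma~\ref{lem: 15}.
\end{proof}

Let $P_p$ be the set of all $x\in P$ for which $p$ divides $|\Gamma_x|$. The
next lemma is the usual localization principle of equivariant cohomology
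(cf.\ \cite{Quillen}).

\begin{lem}\label{lem: onto}
If $X$ is a connected component of $P_p$, then the restriction
$H^j(\hB,\fF_p)\to H^j(X_{\gG},\fF_p)$ is surjective for $j\ge8$.
\end{lem}

\begin{proof}
Like every closed smooth $\gG$-manifold, $P$ is a finite $\gG$-CW complex
(\cite{Illman}). Its cells have the form $\gG/\Gamma\times D^i$ with $i\le8$,
and $P_p$ is a subcomplex. For a cell outside $P_p$, the space
$(\gG/\Gamma)_{\gG}=B\Gamma$ has the $\fF_p$-cohomology of a point. Hence the
pair $(\hB,(P_p)_{\gG})$ has no $\fF_p$-cohomology above degree $8$. Since
$X_{\gG}$ is a component of $(P_p)_{\gG}$, the exact sequence of this pair
proves the lemma.
\end{proof}

\begin{lem}\label{lem: cyclic}
Every $\Gamma_x$ is cyclic, and its order is prime to $6$.
\end{lem}

\begin{proof}
Suppose that $z\in\Gamma_x\subset\SO(8)$ is an involution, and let $2m$ be the
multiplicity of its eigenvalue $-1$. The vector bundle $(P\times\R^8)_{\gG}$
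over $\hB$ restricts to a bundle over $B\langle z\rangle$ with total
Stiefel--Whitney class $(1+w)^{2m}$. So $H^{2m}(\hB,\fF_2)\neq0$, and
Lemma~\ref{lem: even} forces $z=-\id$. By the slice theorem, the orbit
$X=\gG x$ is therefore a component of $P_2$. Note that $X_{\gG}=B\Gamma_x$.

A $2$-group with a single involution is cyclic or generalized quaternionic
(\cite{Brown}, Section IV.4). Hence a $2$-Sylow subgroup of $\Gamma_x$ embeds
into the unit quaternions, and it acts on $\mathbb H^3=\R^{12}$ with $z$ acting
as $-\id$. The induced representation of $\Gamma_x$ has a dimension $d$ which
is an odd multiple of $12$, and the central element $z$ still acts as $-\id$.
The top Stiefel--Whitney class of the associated bundle over $B\Gamma_x$
restricts to $w^d\neq 0$ on $B\langle z\rangle$. Thus
$H^d(B\Gamma_x,\fF_2)\ne0$. As $d\ge 12$ and $d\equiv4\bmod 8$, this
contradicts Lemmas~\ref{lem: onto} and~\ref{lem: even}.

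In view of Lemma~\ref{lem: restrict}, the order of $\Gamma_x$ is prime to $6$.
A non-trivial irreducible complex representation of a group of odd order is
never isomorphic to its conjugate. So the non-trivial irreducible summands of
$\R^8\otimes\C$ come in pairs and have dimension at most $4$. Their dimensions
divide $|\Gamma_x|$, hence they equal $1$. Thus $\Gamma_x$ is abelian, and by
Lemma~\ref{lem: restrict} it is cyclic.
\end{proof}

\begin{rem}
The induced representation takes the place of Swan's theorem on $2$-periods
(\cite{Swan}), whose use at this point is suggested in a remark in \cite{LW}.
\end{rem}

\section{The remaining primes do not occur}\label{sec: large}

Assume that some $\Gamma_x$ contains a subgroup $\Gamma$ of prime order $p$. By
Lemma~\ref{lem: cyclic} we have $p\ge5$, and no isotropy group has two
different subgroups of order $p$.

\subsection{A cyclic cover}
Let $\R^8=V_0\oplus V_1\oplus\dots\oplus V_r$ be the isotypic decomposition
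under $\Gamma$, where $V_0$ is the fixed subspace and $r\ge1$. For $i\ge1$, the
space $V_i$ has a complex structure in which $\Gamma$ acts by scalars. So
$\dim V_0$ is even, and the centralizer of $\Gamma$ in $\gG$ is the connected
group
\[
\gC=\SO(V_0)\times\gU(V_1)\times\dots\times\gU(V_r).
\]
Let $F$ be the component of the fixed point set $P^\Gamma$ through $x$. Let
$\gN\supset\gC$ be the group of all elements of $\gG$ which normalize $\Gamma$
and preserve $F$. Then $\gN/\gC\subset\Aut(\Gamma)$ is cyclic of order dividing
$p-1$. It is the deck group of the covering
\[
Y:=F_{\gC}\longrightarrow F_{\gN},
\]
and we choose a generator $\iota$ of it. Let $i_x\colon B\Gamma\to Y$ be the map
$[e]\mapsto[x,e]$, and put
\[
\rho=i_x^*\colon H^*(Y,\fF_p)\longrightarrow H^*(B\Gamma,\fF_p).
\]

\begin{lem}\label{lem: invariant}
Let $v\in H^j(Y,\fF_p)$ be a non-zero $\iota$-invariant class of even degree
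$j\ge8$. Then $8$ divides $j$, and $\rho(v)\ne0$.
\end{lem}

\begin{proof}
Consider the compact connected set $X=\gG F\subset P_p$. If $D$ is a linear
slice at a point $x'\in F$, then the isotropy group of any point of $D\cap P_p$
lies in $\Gamma_{x'}$ and so contains $\Gamma$. Hence
$D\cap P_p=D^\Gamma\subset F$. Thus $X$ is open in $P_p$, and it is a component.

If $x'$ and $hx'$ both lie in $F$, for some $h\in\gG$, then $\Gamma$ and
$h\Gamma h^{-1}$ both fix $hx'$. So they coincide, and $h\in\gN$. This shows
$X=\gG\times_{\gN}F$, and therefore $X_{\gG}=F_{\gN}$.

The order of $\iota$ is prime to $p$, so $v$ comes from $F_{\gN}$ by the
transfer. By Lemma~\ref{lem: onto} it comes from $\hB$. By
Lemma~\ref{lem: even}, $8$ divides $j$ and $v$ is a non-zero multiple of the
pull-back of $a^{j/8}$. Now $\rho(v)\neq0$ by Lemma~\ref{lem: restrict}.
\end{proof}

\subsection{A class of degree two}
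The character $\gC\to\gU(V_1)\stackrel{\det}{\to}\gU(1)$ defines a complex line
bundle over $Y$. Let $c\in H^2(Y,\Z)$ be its Chern class. Since
$1\le\dim_{\C}V_1\le4<p$, the character is non-trivial on $\Gamma$. Hence $c$
restricts to a generator $y$ of $H^2(B\Gamma,\fF_p)$.

A representative $h\in\gN$ of $\iota$ also acts on $B\Gamma=E/\Gamma$, inducing
conjugation by $h$ on $\Gamma$. So $h^*y=\lambda y$, where
$\lambda\in\fF_p^\times$ has the same order as $\iota$. We have
$\iota\circ i_x=i_{hx}\circ h$, and $i_{hx}$ is homotopic to $i_x$ because $F$
is connected. Thus $\rho\circ\iota^*=h^*\circ\rho$.

Since $\iota$ and $\lambda$ have the same order, $\iota^*$ is diagonalizable on
$H^*(Y,\fF_p)$ and its eigenvalues are powers of $\lambda$. Let
$t\in H^2(Y,\fF_p)$ be the component of $c \bmod p$ in the
$\lambda$-eigenspace. Then
\[
\iota^*t=\lambda t,\qquad \rho(t)=y .
\]
We reach a contradiction in three steps.

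\medskip\noindent
{\bf Step 1.} The class $t$ is not a zero divisor in $H^*(Y,\fF_p)$.

\begin{proof}
The group $\Gamma$ is central in $\gC$ and acts trivially on $F$. So the
multiplication $\Gamma\times\gC\to\gC$ is a homomorphism, and together with the
identity of $F$ it induces a map of Borel constructions
$\mu\colon B\Gamma\times Y\to Y$. Up to homotopy, $\mu$ restricts to $i_x$ on the
first factor and to the identity on the second. Hence the ring homomorphism
\[
\mu^*\colon H^*(Y,\fF_p)\longrightarrow
\bigl(\Lambda(s)\otimes H^*(Y,\fF_p)\bigr)[y]
\]
is injective, and it sends $t$ to a monic polynomial of degree one in $y$. A
monic polynomial is not a zero divisor.
\end{proof}

\noindent
{\bf Step 2.} The map $\rho$ is injective in every even degree.

\begin{proof}
Otherwise the kernel of $\rho$, being $\iota^*$-invariant, contains an
eigenvector $u\ne0$ of even degree. Its eigenvalue is a power of $\lambda$, so
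$ut^m$ is invariant for some $m\ge4$. This class is non-zero by Step~1 and lies
in the kernel of $\rho$, contrary to Lemma~\ref{lem: invariant}.
\end{proof}

\noindent
{\bf Step 3.} $\lambda=\pm1$.

\begin{proof}
Let $R=\Z_{(p)}\subset\fQ$. The $R$-module $H^{2j}(Y,R)$ is finitely generated,
as $Y$ fibers over $B\gC$ with the closed manifold $F$ as fiber. Its reduction
modulo $p$ embeds into $H^{2j}(Y,\fF_p)$, which by Step~2 is spanned by the image
of $c^j$. By Nakayama's lemma,
\[
H^{2j}(Y,R)=R\cdot c^j\qquad\text{for all } j\ge0 .
\]

If $c$ has infinite order, then $H^2(Y,R)\cong R$. The only roots of unity in
$R$ are $\pm1$. So $\iota^*c=\pm c$ in this module, and $\lambda=\pm1$.

If $c$ has finite order, then $H^{2j}(F/\gC,\fQ)\cong H^{2j}(Y,\fQ)=0$ for all
$j>0$. Taking $\Gamma$-fixed vectors in \eqref{eq: TP} gives
$TF\cong F\times(\mathfrak c\oplus V_0)$, where $\mathfrak c$ is the Lie algebra
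of $\gC$. So $F/\gC$ is a closed connected orientable orbifold of the even
dimension $\dim V_0$. Its top rational cohomology does not vanish, hence it is a
point. Thus $F=\gC x$ and $\gN=\gC\cdot(\gN\cap\Gamma_x)$. The abelian group
$\Gamma_x$ centralizes $\Gamma$, so $\gN=\gC$ and $\lambda=1$.
\end{proof}

By Step~3, the class $t^6\in H^{12}(Y,\fF_p)$ is $\iota$-invariant. It is
non-zero, as $\rho(t^6)=y^6$. Since $8$ does not divide $12$, this contradicts
Lemma~\ref{lem: invariant}.

\section{Concluding remarks}\label{sec: final}

We have shown that $\gG$ acts freely on $P$. Hence $B=P/\gG$ is a Riemannian
manifold, and $M=Q/\gG\to B$ is a Riemannian submersion whose fibers are the
leaves. By Lemma~\ref{lem: RP7} the fibers are homotopy $7$-spheres. Since
$M\simeq\Sph^{15}$, the closed $8$-manifold $B$ is $7$-connected, so it is a
homotopy sphere too. Smooth homotopy spheres of dimension at least $5$ are
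homeomorphic to spheres (\cite{Smale}). This establishes c), and
Theorem~\ref{thm: main} is proved.

\begin{rem}\label{rem: example}
For $k=3$ the situation of Section~\ref{sec: large} does occur, with $p=3$ and
$\lambda=-1$. Let $\SU(2)$ act on $\Sph^7\subset\C^4$ by the irreducible
representation, which has weights $\pm1,\pm3$. The quotient is a $4$-orbifold
for which $\hB$ is $3$-connected. Its singular set is an $\RP^2$ with isotropy
group $\Z_3$ and non-orientable normal bundle. So a singular stratum of
codimension $d$ need not give rise to a non-zero class in $H^d(\hB)$. In this
example $a$ has degree $4$, and the invariance of the even powers of $t$ causes
no conflict.
\end{rem}

\end{document}
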